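\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{introsplit}{Theorem \ref{th:split}}
\newtheorem*{introring}{Theorem \ref{th:ring}}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\dfn}{\textbf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\mZ}{\underline{\Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\tH}{\tilde H}
\newcommand{\eps}{\epsilon}
\newcommand{\pt}{pt}
\newcommand{\vint}{{\textstyle\int}}
\DeclareMathOperator{\OC}{OC}
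\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Configurations in an arbitrary representation]{The equivariant cohomology of configurations in an arbitrary representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a nonzero representation of a compact Lie group $G$. We show that a single suspension splits the space of ordered configurations in $V$ into Thom spaces over the unit sphere $S(V)$. In every multiplicative $RO(G)$-graded theory we present the cohomology ring by generators and relations over the cohomology of $S(V)$. For Bredon cohomology of finite groups, this removes the vanishing hypothesis from the splitting theorem of Dugger and Hazel and the hypothesis $V^G\neq 0$ from their description of the ring. We also show that their vanishing hypothesis fails only for orientable representations of dimension two.
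\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a compact Lie group, let $V$ be a nonzero orthogonal $G$-representation, and let $k\geq 2$. The \dfn{ordered configuration space} $\OC_k(V)$ is the $G$-space of $k$-tuples of distinct points of $V$. For finite $G$, Dugger and Hazel \cite{DH1} posed the problem of computing the $RO(G)$-graded Bredon cohomology ring $H^\star(\OC_k(V);\mZ)$. They solved it when $V^G\neq 0$ and obtained partial results otherwise. In this paper we treat all $G$ and $V$. Our results are as follows:

\begin{enumerate}[(1)]
\item We split the $G$-space $\Sigma(\OC_k(V)_+)$ as a wedge of Thom spaces over the unit sphere $S(V)$. This gives an additive splitting in every equivariant homology or cohomology theory.
\item For every multiplicative theory $E$ we present $E^\star(\OC_k(V))$ as an algebra over $E^\star(S(V))$. Both this result and the previous one extend to the complements of all $V$-arrangements.
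\item For finite $G$ and constant coefficients we determine exactly when the cohomology is free over that of a point, and exactly when the vanishing hypothesis of \cite{DH1} holds. For $\dim V\geq 2$ we also describe over $\Z$ the subring in the degrees $j(V-1)$, which contains all of our algebra generators.
\end{enumerate}

\medskip

We begin with what was known. By work of Arnold \cite{A} and Cohen \cite[Chapter III]{CLM}, for $n\geq 2$ the singular cohomology of $\OC_k(\R^n)$ is generated by the pullbacks of the fundamental class of $S^{n-1}$ along the maps $\underline x\mapsto (x_i-x_j)/|x_i-x_j|$. Its Poincar\'e polynomial is $\prod_{i=1}^{k-1}(1+it^{n-1})$, and the essential relation is the three-term Arnold relation.

When $G$ is finite and $V^G\neq 0$, the sphere $S(V)\cong S^{V-1}$ has a fundamental class in Bredon cohomology. Dugger and Hazel show that its pullbacks generate $H^\star(\OC_k(V);\mZ)$ over $\M=H^\star(\pt;\mZ)$, with the classical relations deformed by the Euler class $a_{V-1}$ \cite[Theorem 5.2]{DH1}. When $V^G=0$ there may be no fundamental class. In that case they split $H\mZ\wedge\OC_k(V)_+$ into suspensions of $H\mZ\wedge S(V)_+$, provided that $V$ satisfies the \dfn{vanishing requirement}
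\[ H^{r(V-1)+1}(S(V);\mZ)=0\quad\text{for all $r\in\Z$} \]
\cite[Proposition 4.7 and Theorem 4.17]{DH1}. They check the requirement for the groups $C_p$, $C_{p^2}$ and $\Sigma_3$ when $\dim V\geq 3$, and leave the general case open. For $V^G=0$ they treat the ring structure only when $G=C_2$.

To state our first theorem, let $T$ be the tangent bundle of $S(V)$ and let $\Th(jT)$ be the Thom space of $T^{\oplus j}$, so that $\Th(0T)=S(V)_+$. Define integers $a(k,j)$ by
\[ \sum_j a(k,j)t^j=(1+2t)(1+3t)\cdots(1+(k-1)t). \]
These are the alternating sums of Stirling numbers in \cite[Definition 4.16]{DH1}, as one sees on multiplying by $1+t$.

\begin{introsplit}
For every compact Lie group $G$, every $V\neq 0$ and every $k\geq 2$ there is a based $G$-homotopy equivalence
\[ \Sigma\bigl(\OC_k(V)_+\bigr)\simeq\bigvee_{j=0}^{k-2}\bigl(\Sigma\Th(jT)\bigr)^{\vee a(k,j)}. \]
Consequently there is an equivalence of $G$-spectra
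\[ \Sigma^\infty\OC_k(V)_+\simeq\bigvee_{j=0}^{k-2}\bigl(\Sigma^{j(V-1)}\Sigma^\infty S(V)_+\bigr)^{\vee a(k,j)}. \]
\end{introsplit}

Smashing with $H\mZ$ gives the conclusion of \cite[Theorem 4.17]{DH1} without its hypothesis.

Now let $E$ be a homotopy commutative ring $G$-spectrum and put $\Lambda=E^\star(S(V))$. The direction of $x_1-x_2$ makes $E^\star(\OC_k(V))$ into a $\Lambda$-algebra. Two constants enter the answer. The first is the equivariant degree $\eps$ of $-1\colon S^V\to S^V$, which equals $(-1)^{\dim V}$ when $E=H\mZ$. The second is a class $e\in\Lambda^{V-1}$, a suitably normalized Euler class of $T$, which is defined in Section~\ref{se:relations}.

\begin{introring}
For all $G$, $V\neq 0$, $k\geq 2$ and $E$, the ring $E^\star(\OC_k(V))$ is the skew-commutative $\Lambda$-algebra with generators $\omega_{ij}$ of degree $V-1$, for $1\leq i\neq j\leq k$, and relations
\begin{align*}
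&\omega_{12}=0,\qquad \omega_{ji}=\eps\omega_{ij}+e,\qquad \omega_{ij}^2=e\,\omega_{ij},\\
&\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=e(\omega_{ij}+\omega_{jl}+\omega_{li})-e^2\qquad(\text{$i,j,l$ distinct}).
\end{align*}
It is a free $\Lambda$-module with $a(k,j)$ basis elements in degree $j(V-1)$.
\end{introring}

The ring $\Lambda$ is the answer for $k=2$, so the theorem reduces all $k$ to that case. We do not compute $H^\star(S(V);\mZ)$ in every degree. It is an extension built from the kernel and cokernel of $a_V$ on $\M$, and $\M$ is complicated even for cyclic groups \cite{DH2}. We do compute it in the degrees $j(V-1)$, together with the class $e$, for every finite group and $\dim V\geq 2$; see Section~\ref{se:constant}.

The cohomology $H^\star(\OC_k(V);\mZ)$ turns out to be free over $\M$ precisely when every Sylow subgroup of $G$ fixes a nonzero vector. Throughout that range we give a presentation over $\M$ itself (Theorem~\ref{th:free}). It has one more parameter than the presentation in \cite{DH1}, and this parameter can be nonzero. In Appendix~\ref{se:vanishing} we prove that the vanishing requirement holds for every finite $G$ and every $V$, except when $V$ is orientable of dimension two.

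The proofs rest on one observation. Even when $S(V)$ has no fundamental class, two maps $u,v\colon X\to S(V)$ determine a class $\omega(u,v)\in E^{V-1}(X)$ that behaves like the difference of two pulled-back fundamental classes. We remove the diagonals from $V^k$ one at a time, as in \cite[Theorem 4.4]{DH1}. The difference classes show directly that each resulting long exact sequence breaks into short ones, so no groups need to vanish.

\begin{remark}
Several of the ingredients are old. Difference classes come from obstruction theory; see \cite{CJ} for their use in stable cohomotopy. The choice of $x_1-x_2$ as a reference, and of differences as generators, appears for $G=C_2$ in \cite[Section 5.3]{DH1}. It is analogous to the deconing of a complex arrangement \cite{OT}. We prove relations by the support argument of \cite[Proposition 3.3]{DH1}, and deletion--restriction and broken circuits are standard tools \cite{Bj, OT}.

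Without a group action, the ordinary cohomology rings of the arrangements considered here are described in \cite{OS, VG, BZ, dLS}, and stable and suspended complements are studied in \cite{ZZ, S}. Borel cohomology for particular representations of $C_2$ and $S^1$ is computed in \cite{P, Mo, DPW}. The rational Borel cohomology of $\OC_k(\R^n)$ for $O(n)$ and $SO(n)$ is computed in \cite{BCH}; see also \cite{KW}.
\end{remark}

\subsection{Notational conventions}
Unless stated otherwise $G$ is a compact Lie group, subgroups are closed, and maps are equivariant. We put $V^\times=V\smallsetminus\{0\}$ and identify its cohomology with that of $S(V)$. The group of $G$-linear automorphisms of $V$ is $\Aut_G(V)$. The unreduced suspension of $X$ is $\Sigma_uX$, with $\Sigma_u\emptyset=S^0$, and $I=[0,1]$. The index $\star$ runs over $RO(G)$, and $E^\star=E^\star(\pt)$.

\section{Background}

In this section we fix our conventions on signs, and collect what we need about the sphere $S(V)$ and about arrangements. A general reference for equivariant stable homotopy theory is \cite{M}.

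\subsection{Gradings and signs}
We make $E^\star(X)$ into an $RO(G)$-graded ring as in \cite{D} or \cite[Section 2.1]{DH1}, and fix an identification of $\Sigma^{-1}S^V$ with the chosen sphere of degree $V-1$. Homogeneous elements commute up to a unit of $\pi_0^G(S^0)$ that depends only on their degrees. By a \dfn{skew-commutative} algebra we mean one that obeys these same rules. Suspension coordinates are written on the right, so that the coboundary map of a pair $(X,A)$ is left $E^\star(X)$-linear.

Each $g\in\Aut_G(V)$ induces a self-map of $S^V$, and hence a unit $\langle g\rangle\in\pi_0^G(S^0)$. Put $\eps=\langle -1\rangle$, so that $\eps^2=1$. The interchange of the two summands of $V\oplus V$ is joined to $(-1)\oplus 1$ by a path in $O(2)$. So the twist map of $S^{V-1}\wedge S^{V-1}$ is $-\eps$, and
\begin{equation}\label{eq:commute}
xy=-\eps\,yx\qquad\text{for $x,y\in E^{V-1}(X)$.}
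\end{equation}
In $H^0(\pt;\mZ)=\Z$ the unit $\langle g\rangle$ becomes the sign of $\det g$.

\subsection{The unit sphere}
Let $\tau\in E^V(V,V^\times)$ be the Thom class. It freely generates $E^\star(V,V^\times)$ over $E^\star$, and $g^*\tau=\langle g\rangle\tau$. Its restriction to the origin is the Euler class $a_V\in E^V$. For $y\in\Lambda$ define $\vint y\in E^\star$ by $\delta y=(\vint y)\tau$. The long exact sequence of the pair $(V,V^\times)$ becomes
\begin{equation}\label{eq:gysin}
\cdots\longrightarrow E^{\alpha-V}\xrightarrow{\ a_V\ }E^\alpha\longrightarrow\Lambda^\alpha\xrightarrow{\ \int\ }E^{\alpha-V+1}\longrightarrow\cdots.
\end{equation}

The bundle $T\oplus\R$ is trivial with fiber $V$, and so stably
\begin{equation}\label{eq:thom}
\Th(jT)\simeq\Sigma^{j(V-1)}S(V)_+.
\end{equation}
Equivariant Atiyah duality \cite[Chapter III]{LMS} says that for a closed smooth $G$-manifold $N$ the dual of $N_+$ is the Thom spectrum of $-TN$. Under this duality the inclusion of a submanifold corresponds to the Pontryagin--Thom collapse. In particular the dual of $S(V)_+$ is $\Sigma^{1-V}S(V)_+$. For $j\geq 0$ and $i\in\Z$ we obtain
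\begin{equation}\label{eq:duality}
\Lambda^{i-j(V-1)}\cong\tilde E^i(\Th(jT)),\qquad
\Lambda^{i+(j+1)(V-1)}\cong\tilde E_{-i}(\Th(jT)).
\end{equation}

\subsection{Arrangements}
The following is \cite[Definition 4.2]{DH1}, restricted to nonempty collections of proper subspaces and with equations chosen for those subspaces.

\begin{defn}
A \dfn{$V$-arrangement} in a representation $W$ is a list $\cA=(\ell_0,\ldots,\ell_m)$ of $G$-linear surjections $W\to V$, where $m\geq 0$, such that every intersection of the kernels $H_i=\ker\ell_i$ has codimension divisible by $\dim V$. Its \dfn{complement} is $M(\cA)=W\smallsetminus\bigcup_iH_i$.
\end{defn}

For $J\subseteq\{0,\ldots,m\}$ put $H_J=\bigcap_{i\in J}H_i$, with $H_\emptyset=W$. Then $\rk J=\operatorname{codim}H_J/\dim V$ is the rank function of a matroid. If $J$ is independent then $(\ell_i)_{i\in J}\colon W\to V^J$ is onto. It follows that $W/H_J\cong V^{\rk J}$ for every $J$.

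Let $C=\{i_0<i_1<\cdots<i_r\}$ be a \dfn{circuit}, that is, a minimal dependent set. There is a unique expression
\begin{equation}\label{eq:circuit}
\ell_{i_0}=g_1\ell_{i_1}+\cdots+g_r\ell_{i_r}
\end{equation}
with $G$-linear maps $g_s\colon V\to V$. Each $g_s$ is onto, because $C\smallsetminus\{i_s\}$ is independent, and so $g_s\in\Aut_G(V)$. The set $C\smallsetminus\{i_0\}$ is called a \dfn{broken circuit}.

Let $\cN(\cA)$ be the collection of subsets of $\{1,\ldots,m\}$ that contain no broken circuit; note that the index $0$ is excluded. Equivalently, $J\subseteq\{1,\ldots,m\}$ lies in $\cN(\cA)$ if and only if
\begin{equation}\label{eq:nbc}
H_i\not\supseteq H_{\{j\in J\,\mid\, j>i\}}\qquad\text{for all $0\leq i\leq m$.}
\end{equation}

For $m\geq 1$ let $\cA'=(\ell_0,\ldots,\ell_{m-1})$. Call $\ell_m$ \dfn{redundant} if $H_m=H_i$ for some $i<m$. In that case $M(\cA)=M(\cA')$ and $\cN(\cA)=\cN(\cA')$. Otherwise the restrictions of $\ell_0,\ldots,\ell_{m-1}$ to $H_m$ form a $V$-arrangement $\cA''$, and (\ref{eq:nbc}) gives
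\begin{equation}\label{eq:delres}
\cN(\cA)=\cN(\cA')\sqcup\bigl\{J\cup\{m\}\,\big|\, J\in\cN(\cA'')\bigr\}.
\end{equation}

\begin{example}\label{ex:braid}
Define $\ell_{ij}\colon V^k\to V$ by $\ell_{ij}(\underline x)=x_i-x_j$. The maps with $i<j$, taken in the order $12,13,23,14,24,34,\ldots$, form a $V$-arrangement with complement $\OC_k(V)$. Its circuits are the cycles in the complete graph on $\{1,\ldots,k\}$. For $i<j<l$ the set $\{il,jl\}$ is a broken circuit. Every broken circuit contains one of these, namely the two edges at the largest vertex of the cycle. So a member of $\cN$ consists of at most one pair $il$ with $i<l$ for each $l=3,\ldots,k$. The number of members with $j$ elements is therefore $a(k,j)$.
\end{example}

\section{Difference classes and their relations}\label{se:relations}

In this section we construct our generators and prove the relations among them. Let $X$ be a $G$-manifold, and let
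\[ \mathfrak s\colon E^\alpha(X)\longrightarrow E^{\alpha+1}(X\times I,X\times\partial I) \]
be the suspension isomorphism. We normalize it so that the coboundary of a class $(y_0,y_1)\in E^\alpha(X\times\partial I)$ is $\mathfrak s(y_1-y_0)$.

\begin{defn}
Given $u,v\colon X\to V^\times$, let $h_{u,v}\colon(X\times I,X\times\partial I)\to(V,V^\times)$ be the map $(x,t)\mapsto(1-t)u(x)+tv(x)$. The \dfn{difference class} of $u$ and $v$ is
\[ \omega(u,v)=\mathfrak s^{-1}h_{u,v}^*\tau\in E^{V-1}(X). \]
\end{defn}

This class is natural in $X$ and depends only on the homotopy classes of $u$ and $v$. Say that $u$ and $v$ are \dfn{opposite} at $x$ if $v(x)$ is a negative real multiple of $u(x)$.

\begin{prop}\label{pr:diff}
Let $u,v,w\colon X\to V^\times$.
\begin{enumerate}[(a)]
\item $\omega(u,v)+\omega(v,w)=\omega(u,w)$. In particular $\omega(u,u)=0$.
\item $\omega(gu,gv)=\langle g\rangle\omega(u,v)$ for $g\in\Aut_G(V)$.
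\item $\omega(u,v)$ has a natural lift to $E^{V-1}(X,U)$, where $U$ is the open set on which $u$ and $v$ are not opposite.
\item $v^*y-u^*y=(\vint y)\,\omega(u,v)$ for all $y\in\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
The concatenation of $h_{u,v}$ and $h_{v,w}$ represents the sum in (a). It is homotopic to $h_{u,w}$ relative to $X\times\partial I$ because $V$ is convex. Part (b) follows from $h_{gu,gv}=gh_{u,v}$, and (c) holds because $h_{u,v}$ sends $U\times I$ into $V^\times$. For (d), apply $h_{u,v}^*$ to the equation $\delta y=(\vint y)\tau$.
\end{proof}

Write $\nu$ for the identity map of $V^\times$, or for its restriction to $S(V)$. For $g\in\Aut_G(V)$ define
\[ e_g=\omega(\nu,g\nu)\in\Lambda^{V-1},\qquad e=e_{-1}. \]
Parts (a) and (b) give $\eps e=\omega(-\nu,\nu)=-e$. So by (\ref{eq:commute}) the class $e$ commutes with all classes of degree $V-1$.

\begin{prop}\label{pr:relations}
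Let $u,v,v_1,\ldots,v_r\colon X\to V^\times$.
\begin{enumerate}[(a)]
\item $\omega(u,gv)=\langle g\rangle\omega(u,v)+u^*e_g$ for $g\in\Aut_G(V)$.
\item $\omega(u,v)^2=u^*e\cdot\omega(u,v)$.
\item If $v=v_1+\cdots+v_r$ then $\omega(v,v_1)\cdots\omega(v,v_r)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), write $\omega(u,gv)=\omega(u,gu)+\omega(gu,gv)$.

By Proposition~\ref{pr:diff}(c), a product of difference classes vanishes if there is no point at which all the pairs involved are opposite: the product then lifts to $E^\star(X,X)=0$. A nonzero vector cannot be opposite to both $u(x)$ and $-u(x)$, so $\omega(-u,v)\omega(u,v)=0$. Since $\omega(-u,v)=\omega(u,v)-u^*e$, this is (b). A nonzero vector cannot be a sum of negative multiples of itself, and this gives (c).
\end{proof}

The next lemma takes the place of the vanishing requirement in our induction.

\begin{lemma}\label{le:residue}
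Let $X\subseteq X'$ be an open invariant subset of a $G$-manifold. Suppose given $u\colon X'\to V^\times$ and $v\colon(X',X)\to(V,V^\times)$. Then
\[ \delta\,\omega(u|_X,v|_X)=\pm v^*\tau\quad\text{in $E^V(X',X)$.} \]
\end{lemma}

\begin{proof}
Let $Y=(X'\times 0)\cup(X\times I)$ be the mapping cylinder of the inclusion, and define $h\colon(Y,X\times 1)\to(V,V^\times)$ by $h(x,t)=(1-t)u(x)+tv(x)$. Since $h$ also sends $X'\times 0$ into $V^\times$, the class $h^*\tau$ is the image of $\omega(u|_X,v|_X)$ under
\begin{align*}
E^{V-1}(X)\xrightarrow{\ \mathfrak s\ }E^V(X\times I,X\times\partial I)&\cong E^V\bigl(Y,(X'\times 0)\cup(X\times 1)\bigr)\\
&\longrightarrow E^V(Y,X\times 1)\cong E^V(X',X).
\end{align*}
Up to sign this composite is $\delta$. On the other hand, $h$ is linearly homotopic to $(x,t)\mapsto v(x)$ relative to $X\times 1$. Hence $h^*\tau$ corresponds to $v^*\tau$.
\end{proof}

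Finally we relate difference classes to Thom spaces. For $p\in S(V)$, stereographic projection identifies $S(V)\smallsetminus\{p\}$ with the tangent space $T_p=p^\perp$. So for $j\geq 1$ we may regard $\Th(jT)$ as the space obtained from $S(V)^{j+1}$ by collapsing the tuples $(p_0,\ldots,p_j)$ in which $p_s=p_0$ for some $s\geq 1$.

\begin{lemma}\label{le:thomclass}
Let $G$ be trivial and $E=H\Z$. Then $\omega(p_0,p_1)\cdots\omega(p_0,p_j)$ is the pullback of a Thom class along the quotient map $S(V)^{j+1}\to\Th(jT)$.
\end{lemma}

\begin{proof}
Thom classes multiply, so we may take $j=1$. By Proposition~\ref{pr:diff}(c), $\omega(p_0,p_1)$ lifts to the cohomology of $S(V)^2$ relative to the diagonal. For fixed $p_0$, the map $S(V)\times I\to V$ given by $(p_1,t)\mapsto(1-t)p_0+tp_1$ vanishes only at $(-p_0,\frac12)$, and there it is a local diffeomorphism. So the lift restricts to a generator on each fiber.
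\end{proof}

\section{The additive structure}

Fix a $V$-arrangement $\cA=(\ell_0,\ldots,\ell_m)$ with complement $M$. We first find a basis for the cohomology of $M$, and then realize the corresponding decomposition by a map of $G$-spaces.

\subsection{A basis for cohomology}
Each $\ell_i$ restricts to a map $M\to V^\times$. Make $E^\star(M)$ a $\Lambda$-algebra by means of $\ell_0$, and put
\[ \omega_i=\omega(\ell_0,\ell_i),\qquad \omega_J=\prod_{i\in J}\omega_i, \]
where the factors are taken in increasing order. Note that $\omega_0=0$.

\begin{prop}\label{pr:basis}
The classes $\omega_J$ for $J\in\cN(\cA)$ form a basis of $E^\star(M)$ as a left $\Lambda$-module.
\end{prop}

\begin{proof}
We use induction on $m$. If $m=0$ then $\ell_0\colon M\to V^\times$ is a $G$-homotopy equivalence. Let $m\geq 1$; we may assume that $\ell_m$ is not redundant. Put $M'=M(\cA')$ and $M''=M(\cA'')=M'\cap H_m$, so that $M=M'\smallsetminus M''$.

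Choose a splitting $W=H_m\oplus V$ in which $\ell_m$ is the second projection, and give $W$ an invariant product metric. For $z\in M''$ let $\rho(z)>0$ be the distance from $z$ to $W\smallsetminus M'$. Then
\[ N=\{(z,v)\mid z\in M'',\ |v|<\rho(z)\} \]
is an invariant open neighborhood of $M''$ in $M'$, and it is a trivial disk bundle over $M''$. By excision $E^\star(M',M)\cong E^\star(N,N\smallsetminus M'')$, and the latter is free on $\ell_m^*\tau$ as a module over $E^\star(N)\cong E^\star(M'')$. For $i<m$ the class $\omega_i$ is defined on $M'$, and it restricts to the class of the same name on $M''$. The inductive hypothesis for $\cA''$ therefore shows that $E^\star(M',M)$ has the $\Lambda$-basis
\[ \omega_J\cdot\ell_m^*\tau,\qquad J\in\cN(\cA''). \]

By Lemma~\ref{le:residue}, the coboundary $\delta\colon E^\star(M)\to E^{\star+1}(M',M)$ sends $\omega_J\omega_m$ to $\pm\omega_J\cdot\ell_m^*\tau$. So $\delta$ is onto, and we have a short exact sequence of $\Lambda$-modules
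\[ 0\longrightarrow E^\star(M')\longrightarrow E^\star(M)\xrightarrow{\ \delta\ }E^{\star+1}(M',M)\longrightarrow 0. \]
The classes $\omega_J\omega_m$ with $J\in\cN(\cA'')$ lift a basis of the right term. By induction the $\omega_J$ with $J\in\cN(\cA')$ form a basis of the left term. Now apply (\ref{eq:delres}).
\end{proof}

\subsection{Splitting after one suspension}
Put $p_i=\ell_i/|\ell_i|\colon M\to S(V)$. For nonempty $J=\{i_1<\cdots<i_j\}$ in $\cN(\cA)$, let $f_J$ be the composite
\[ M\xrightarrow{(p_0,p_{i_1},\ldots,p_{i_j})}S(V)^{j+1}\longrightarrow\Th(jT). \]
Order the sets $J$ by the value of $\sum_{i\in J}2^i$, and call the two poles of an unreduced suspension $0$ and $\infty$. We define a $G$-map
\[ F\colon\Sigma_uM\longrightarrow\Sigma_uS(V)\vee\bigvee_{\emptyset\neq J\in\cN(\cA)}\Sigma\Th(|J|T), \]
where $\Sigma_uS(V)$ is based at $\infty$, as follows. The arc from $0$ to $\infty$ through $z\in M$ is sent to the arc from $0$ to $\infty$ through $p_0(z)$, followed by the suspension loops through the points $f_J(z)$ in the chosen order.

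\begin{lemma}\label{le:nonequiv}
If $G$ is trivial then $F$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:thomclass} and the Thom isomorphism, $f_J^*$ carries $\tH^*(\Th(|J|T);\Z)$ onto $H^*(S(V);\Z)\cdot\omega_J$, sending a free generator to $\omega_J$. So Proposition~\ref{pr:basis} for $E=H\Z$ shows that $F$ is an isomorphism on integral cohomology, and hence on integral homology. If $\dim V\geq 2$ then $M$, $S(V)$ and the Thom spaces with $J\neq\emptyset$ are connected. The source and target of $F$ are then simply connected, and we are done.

Suppose that $V=\R$. The components of $M$, called chambers, are convex. So $\Sigma_uM$ is equivalent to the graph with vertices $0,\infty$ and one edge for each chamber. The target of $F$ is also a graph on these two vertices. It has two edges $y_\emptyset^\pm$ from $0$ to $\infty$, and two loops $y_J^\pm$ at $\infty$ for each nonempty $J\in\cN(\cA)$. The edge of a chamber $c$ on which $\ell_0$ has sign $\pm$ is sent to the path
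\[ w(c)=\prod y_J^\pm. \]
Here the ordered product runs over those $J\in\cN(\cA)$, including $\emptyset$, such that $\ell_i$ and $\ell_0$ have opposite signs on $c$ for all $i\in J$.

We claim that the paths $w(c)$ generate the free groupoid $\Pi(\cA)$ on the target graph. This is clear for $m=0$. For the inductive step we may again assume that $\ell_m$ is not redundant. Let $\Gamma$ be the subgroupoid generated by the $w(c)$, and write $w'$ and $w''$ for the paths associated with $\cA'$ and $\cA''$. Let $\phi\colon\Pi(\cA'')\to\Pi(\cA)$ send both vertices to $\infty$ and send $y_J^\pm$ to $y^\pm_{J\cup\{m\}}$. The sets containing $m$ come last in our order. Hence if $c$ lies in the chamber $c'$ of $\cA'$, then $w(c)$ is $w'(c')$ followed by a word in the letters $y^\pm_{J\cup\{m\}}$.

Each chamber $c''$ of $\cA''$ is a wall between two chambers $c_1,c_2$ of $\cA$ that lie in one chamber $c'$ of $\cA'$. Number them so that $\ell_m$ and $\ell_0$ have the same sign on $c_1$. By (\ref{eq:delres}),
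\[ w(c_1)=w'(c'),\qquad w(c_2)=w'(c')\,\phi(w''(c'')). \]
Thus $\phi(w''(c''))\in\Gamma$ for every $c''$. By the inductive hypothesis for $\cA''$, all the letters $y^\pm_{J\cup\{m\}}$ lie in $\Gamma$. It follows that every $w'(c')$ lies in $\Gamma$. By the inductive hypothesis for $\cA'$, so do the remaining letters. This proves the claim.

The claim shows that $F$ is surjective on fundamental groups. These groups are free of the same finite rank, since $F$ is a homology isomorphism. Finitely generated free groups are Hopfian, so $F$ is an isomorphism on $\pi_1$, and hence an equivalence of connected graphs.
\end{proof}

\begin{thm}\label{th:split-arr}
For every compact Lie group $G$ and every $V$-arrangement $\cA$ there is a based $G$-homotopy equivalence
\[ \Sigma\bigl(M(\cA)_+\bigr)\simeq\bigvee_{J\in\cN(\cA)}\Sigma\Th(|J|T). \]
In particular, this $G$-homotopy type depends only on $V$ and the matroid of $\cA$.
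\end{thm}

\begin{proof}
Smooth $G$-manifolds admit $G$-CW structures \cite{I}, so the source and target of $F$ have the homotopy types of $G$-CW complexes. To see that $F$ is a $G$-homotopy equivalence it therefore suffices to check that $F^K$ is an equivalence for each subgroup $K$.

If $V^K=0$ then $S(V)^K$ and $M^K$ are empty, and $F^K$ is the identity of $\{0,\infty\}$. Suppose $V^K\neq 0$. Taking fixed points in $W/H_J\cong V^{\rk J}$ gives $W^K/H_J^K\cong(V^K)^{\rk J}$. So the maps $\ell_i^K$ form a $V^K$-arrangement with the same matroid as $\cA$. Its complement is $M^K$, and its associated map is $F^K$. Now Lemma~\ref{le:nonequiv} applies.

The map $F$ is the identity on $\{0,\infty\}$, and the inclusions of this set into the source and target are $G$-cofibrations. Collapsing it on both sides gives the stated equivalence.
\end{proof}

\begin{thm}\label{th:split}
For every compact Lie group $G$, every $V\neq 0$ and every $k\geq 2$ there is a based $G$-homotopy equivalence
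\[ \Sigma\bigl(\OC_k(V)_+\bigr)\simeq\bigvee_{j=0}^{k-2}\bigl(\Sigma\Th(jT)\bigr)^{\vee a(k,j)}. \]
Consequently there is an equivalence of $G$-spectra
\[ \Sigma^\infty\OC_k(V)_+\simeq\bigvee_{j=0}^{k-2}\bigl(\Sigma^{j(V-1)}\Sigma^\infty S(V)_+\bigr)^{\vee a(k,j)}. \]
\end{thm}

\begin{proof}
Apply Theorem~\ref{th:split-arr} to Example~\ref{ex:braid}, and then use (\ref{eq:thom}).
\end{proof}

\section{The ring structure}

In this section we show that the relations from Section~\ref{se:relations} are complete. We treat general arrangements first, then configuration spaces, and finally the case in which the ground ring can be taken to be $E^\star$.

\begin{thm}\label{th:ring-arr}
Let $\cA$ be a $V$-arrangement. Then $E^\star(M(\cA))$ is the skew-commutative $\Lambda$-algebra with generators $\omega_0,\ldots,\omega_m$ of degree $V-1$ and the following relations:
\begin{enumerate}[(i)]
\item $\omega_0=0$, and $\omega_i^2=e\,\omega_i$ for all $i$;
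\item for each circuit $\{i_0<\cdots<i_r\}$, with $g_1,\ldots,g_r$ as in (\ref{eq:circuit}),
\[ \prod_{s=1}^r\bigl(\langle g_s\rangle\omega_{i_s}+e_{g_s}-\omega_{i_0}\bigr)=0. \]
\end{enumerate}
\end{thm}

\begin{proof}
The relations (i) hold by Propositions~\ref{pr:diff}(a) and \ref{pr:relations}(b). By Propositions~\ref{pr:diff}(a) and \ref{pr:relations}(a), the $s$th factor in (ii) is $\omega(\ell_{i_0},g_s\ell_{i_s})$. So (ii) holds by Proposition~\ref{pr:relations}(c). If $B$ denotes the algebra with this presentation, we obtain a map of $\Lambda$-algebras $B\to E^\star(M(\cA))$.

Define the weight of a monomial in $\omega_1,\ldots,\omega_m$ to be the sum of its indices. The factors of a monomial can be reordered at the cost of a unit. If a monomial has a repeated factor, then (i) makes it a $\Lambda$-multiple of a monomial of smaller weight. If its set of indices contains a broken circuit, then (ii) makes it a $\Lambda$-linear combination of monomials of smaller weight, because the $\langle g_s\rangle$ are units and $i_0<i_s$. So $B$ is spanned over $\Lambda$ by the $\omega_J$ with $J\in\cN(\cA)$. By Proposition~\ref{pr:basis} this spanning set maps to a basis, and hence the map is an isomorphism.
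\end{proof}

\subsection{Configuration spaces}
On $\OC_k(V)$ put $\omega_{ij}=\omega(\ell_{12},\ell_{ij})$ for all $i\neq j$. These are not the classes called $\omega_{ij}$ in \cite{DH1}, which will appear below as $\iota_{ij}$.

We need one algebraic identity. Let $x,y,z,\gamma$ have degree $V-1$, suppose that $\eps\gamma=-\gamma$, and put $\bar z=\eps z+\gamma$. By (\ref{eq:commute}) we have $-x\bar z=zx-\gamma x$ and $-\bar zy=yz-\gamma y$. Also $\gamma\bar z=\gamma^2-\gamma z$. Therefore
\begin{equation}\label{eq:expand}
(x-\bar z)(y-\bar z)=xy+yz+zx-\gamma(x+y+z)+\gamma^2+(\bar z^2-\gamma\bar z).
\end{equation}

\begin{thm}\label{th:ring}
For all $G$, $V\neq 0$, $k\geq 2$ and $E$, the ring $E^\star(\OC_k(V))$ is the skew-commutative $\Lambda$-algebra with generators $\omega_{ij}$ of degree $V-1$, for $1\leq i\neq j\leq k$, and relations
\begin{align*}
&\omega_{12}=0,\qquad \omega_{ji}=\eps\omega_{ij}+e,\qquad \omega_{ij}^2=e\,\omega_{ij},\\
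&\omega_{ij}\omega_{jl}+\omega_{jl}\omega_{li}+\omega_{li}\omega_{ij}=e(\omega_{ij}+\omega_{jl}+\omega_{li})-e^2\qquad(\text{$i,j,l$ distinct}).
\end{align*}
It is a free $\Lambda$-module with $a(k,j)$ basis elements in degree $j(V-1)$.
\end{thm}

\begin{proof}
The last statement is Proposition~\ref{pr:basis} applied to Example~\ref{ex:braid}. The relation $\omega_{12}=0$ is clear, and the next two are parts (a) and (b) of Proposition~\ref{pr:relations}. Since $\ell_{il}=\ell_{ij}+\ell_{jl}$, part (c) gives
\begin{equation}\label{eq:arnold}
(\omega_{ij}-\omega_{il})(\omega_{jl}-\omega_{il})=0.
\end{equation}
Taking $(x,y,z,\gamma)=(\omega_{ij},\omega_{jl},\omega_{li},e)$ in (\ref{eq:expand}) turns this into the fourth relation.

Now consider the algebra defined by these relations. The second relation eliminates the generators $\omega_{ij}$ with $i>j$. Weight the remaining ones by their positions in the order of Example~\ref{ex:braid}. The third relation lowers the weight of a square. For $i<j<l$, the fourth expresses $\omega_{il}\omega_{jl}$ in terms of monomials of smaller weight. So the $\omega_J$ with $J\in\cN$ span, and we conclude as in Theorem~\ref{th:ring-arr}.
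\end{proof}

\begin{remark}
The effect of changing the reference pair $12$ is explicit. For $\pi\in\Sigma_k$, the map $\underline x\mapsto(x_{\pi(1)},\ldots,x_{\pi(k)})$ acts on cohomology by
\[ \omega_{ij}\mapsto\omega_{\pi(i)\pi(j)}-\omega_{\pi(1)\pi(2)},\qquad
y\mapsto y+(\vint y)\,\omega_{\pi(1)\pi(2)}\quad(y\in\Lambda). \]
These formulas are parts (a) and (d) of Proposition~\ref{pr:diff}.
\end{remark}

\subsection{The case $a_V=0$}
Suppose that $a_V=0$ in $E^\star$. By (\ref{eq:gysin}) we can choose $\iota\in\Lambda^{V-1}$ with $\vint\iota=1$, and then $\Lambda$ is free over $E^\star$ on $1$ and $\iota$. Put
\[ \gamma=(1-\eps)\iota+e,\qquad \beta=\iota^2-\gamma\iota,\qquad \iota_{ij}=\ell_{ij}^*\iota. \]

\begin{thm}\label{th:free}
If $a_V=0$ in $E^\star$, then $\gamma$ and $\beta$ lie in the subring $E^\star\subseteq\Lambda$. The ring $E^\star(\OC_k(V))$ is the skew-commutative $E^\star$-algebra with generators $\iota_{ij}$ and relations
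\begin{align*}
&\iota_{ji}=\eps\iota_{ij}+\gamma,\qquad \iota_{ij}^2=\gamma\iota_{ij}+\beta,\\
&\iota_{ij}\iota_{jl}+\iota_{jl}\iota_{li}+\iota_{li}\iota_{ij}=\gamma(\iota_{ij}+\iota_{jl}+\iota_{li})-\gamma^2-\beta.
\end{align*}
It is a free $E^\star$-module of rank $k!$.
\end{thm}

\begin{proof}
Proposition~\ref{pr:diff}(d) gives $\omega(u,v)=v^*\iota-u^*\iota$ for all $u$ and $v$. In particular $(-\nu)^*\iota=\iota+e=\eps\iota+\gamma$. Note also that $\eps\gamma=-\gamma$.

Let $u,v$ be the two projections of $V^\times\times V^\times$, and put $x=\omega(u,v)$. By Proposition~\ref{pr:basis} the cohomology of this space has the $\Lambda$-basis $1,x$. So if $y\in\Lambda$ satisfies $u^*y=v^*y$, then Proposition~\ref{pr:diff}(d) gives $\vint y=0$, and hence $y\in E^\star$. This applies to $\gamma$, since
\[ v^*\gamma-u^*\gamma=\omega(-u,-v)-\eps\,\omega(u,v)=0. \]
It then applies to $\beta$, since
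\[ v^*(\iota^2)-u^*(\iota^2)=(u^*\iota)x+x(u^*\iota)+x^2=u^*\bigl((1-\eps)\iota+e\bigr)x=\gamma(v^*\iota-u^*\iota). \]

The first two relations now follow by pulling back along $\ell_{ij}$. We have $\omega_{ij}=\iota_{ij}-\iota_{12}$, so (\ref{eq:arnold}) reads $(\iota_{ij}-\iota_{il})(\iota_{jl}-\iota_{il})=0$. By (\ref{eq:expand}) this is the third relation.

The collection $\cN$ is closed under passage to subsets. So the products $\iota_J$ with $J\in\cN$ are obtained from the $\omega_J$ by a unitriangular change of basis over $\Lambda$. Hence the $\iota_J$ and $\iota_{12}\iota_J$ together form an $E^\star$-basis. These are the $k!$ products of classes $\iota_{ij}$, $i<j$, with distinct second indices. The rewriting argument of Theorem~\ref{th:ring}, with all generators given positive weight, shows that the same products span the algebra defined by the relations.
\end{proof}

\begin{remark}\label{re:recover}
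If $c\in S(V)$ is fixed by $G$, then $a_V=0$ and the class $\iota=\omega(c,\nu)$ satisfies $v^*\iota-u^*\iota=\omega(u,v)$. So $\vint\iota=1$, and $\iota$ is a fundamental class of $S(V)\cong S^{V-1}$ based at $c$. Its restriction to $-c$ is $\gamma=\omega(c,-c)$, which is thus the Euler class $a_{V-1}$. Moreover $\beta=\omega(-c,\nu)\omega(c,\nu)=0$. For $E=H\mZ$ we recover \cite[Theorem 5.2]{DH1}.
\end{remark}

\section{Bredon cohomology with constant coefficients}\label{se:constant}

In this section $G$ is finite and $E=H\mZ$. For a $G$-representation $U$ put
\[ d_G(U)=\gcd\{[G:K]\mid K\leq G,\ U^K\neq 0\}. \]
We will use \cite[Proposition 2.7]{DH1}, which says that for $U\neq 0$ the group $H^U(\pt)\cong\tH_0(S^U)$ is cyclic of order $d_G(U)$ with generator $a_U$.

\begin{cor}
For $k\geq 2$, the $\M$-module $H^\star(\OC_k(V);\mZ)$ is free if and only if every Sylow subgroup of $G$ fixes a nonzero vector of $V$.
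\end{cor}

\begin{proof}
The Sylow condition says that $d_G(V)=1$, that is, $a_V=0$. In that case Theorem~\ref{th:free} applies. Conversely, $a_V$ maps to zero in $\Lambda$ and so annihilates the nonzero module $H^\star(\OC_k(V);\mZ)$. If this module is free then $a_V=0$.
\end{proof}

\subsection{The degrees $j(V-1)$}
Assume that $\dim V\geq 2$, and put $R=\bigoplus_{j\in\Z}R_j$ with $R_j=H^{j(V-1)}(S(V);\mZ)$. By Theorem~\ref{th:ring} and its proof, the ring $\bigoplus_jH^{j(V-1)}(\OC_k(V);\mZ)$ is the $R$-algebra with the generators and relations listed there. To describe it over $\Z$ we need only find $R$ and $e$.

Let $p\in S(V)$ have stabilizer $G_p$. Regard $-p$ as a constant $G_p$-map, and use the transfer to define
\[ \theta_p=\tr_{G_p}^G\omega(-p,\nu)\in R_1. \]
This class depends only on the orbit of $p$, and $\vint\theta_p=[G:G_p]$ by Remark~\ref{re:recover}. By the same remark, $\omega(-p,\nu)$ is a fundamental class $\iota_p$ of the $G_p$-sphere $S(V)\cong S^{T_p}$, and it is supported at $p$. So $\theta_p=c_p^*\iota_p$, where
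\[ c_p\colon S(V)_+\longrightarrow G_+\wedge_{G_p}S^{T_p} \]
is the collapse onto a neighborhood of the orbit.

Choose a $G$-invariant convex polytope in $V$ with $0$ in its interior. Triangulate $S(V)$ by radially projecting the barycentric subdivision of its boundary. The stabilizer of a simplex then fixes it pointwise, and the two ends of an edge lie in different orbits.

\begin{thm}\label{th:R}
The ring $R$ is the commutative ring generated by the classes $\theta_p$, one for each orbit of vertices, subject to the relations
\begin{align*}
&\theta_p\theta_q=0&&\text{if $p$ and $q$ lie in different orbits,}\\
&[G_p:G_p\cap G_q]\,\theta_p=[G_q:G_p\cap G_q]\,\theta_q&&\text{if $p$ and $q$ span an edge.}
\end{align*}
For $j\geq 2$ we have $R_j\cong\bigoplus_p\Z/d_{G_p}(T_p)$, with one summand for each orbit of vertices.
\end{thm}

\begin{proof}
The first relation holds because the two classes have disjoint supports. For the second, let $K=G_p\cap G_q$. With $\mZ$ coefficients, restriction followed by transfer is multiplication by the index. So the two sides are $\tr_K^G\omega(-p,\nu)$ and $\tr_K^G\omega(-q,\nu)$. They agree because the edge is a $K$-fixed path from $p$ to $q$. We thus have a map of graded rings $R'\to R$, where $R'$ is the ring with the stated presentation.

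The spaces $S(V)$ and $\Th(jT)$ for $j\geq 1$ are connected. So $R_0=\Z$, and $R$ vanishes in negative degrees by (\ref{eq:duality}). For $j\geq 0$, (\ref{eq:duality}) also gives $R_{j+1}\cong\tH_0(\Th(jT))$. Filter $\Th(jT)$ by the skeleta of $S(V)$. An orbit of $i$-simplices with barycenter $b$ contributes the wedge summand $G_+\wedge_{G_b}\Sigma^iS^{jT_b}$ to the $i$th filtration quotient, and this summand has no homology below degree $i$. Hence there is an exact sequence
\begin{equation}\label{eq:cells}
\bigoplus_{\text{edges}/G}\tH_0^{G_b}(S^{jT_b})\longrightarrow\bigoplus_{\text{vertices}/G}\tH_0^{G_p}(S^{jT_p})\longrightarrow R_{j+1}\longrightarrow 0.
\end{equation}
By duality, the image of the summand for $p$ is the image of $c_p^*$ in degree $(j+1)(V-1)$. It is therefore generated by $c_p^*(a_{T_p}^j\iota_p)$. We have $\iota_p^2=\pm a_{T_p}\iota_p$ by \cite[Proposition 2.18]{DH1}, so this generator is $\pm\theta_p^{j+1}$. Thus $R'\to R$ is onto. It remains to show that $R'_{j+1}$ and $R_{j+1}$ are abstractly isomorphic, since a surjection between isomorphic finitely generated abelian groups is bijective.

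For $j=0$, the first map in (\ref{eq:cells}) is the cellular boundary in Bredon homology. It sends an edge from $p$ to $q$ to $[G_q:G_p\cap G_q]\,q-[G_p:G_p\cap G_q]\,p$. Its cokernel is $R'_1$.

For $j\geq 1$, the left term of (\ref{eq:cells}) vanishes because $G_b$ fixes the direction of the edge. So $R_{j+1}\cong\bigoplus_p\Z/d_{G_p}(T_p)$. On the other side, $R'_{j+1}$ is generated by the $\theta_p^{j+1}$, with one relation $[G_p:G_p\cap G_q]\,\theta_p^{j+1}=0$ for each neighbor $q$ of $p$. Fixed sets are subcomplexes, so a subgroup of $G_p$ fixes a nonzero vector of $T_p$ exactly when it fixes an edge at $p$. The gcd of these indices is therefore $d_{G_p}(T_p)$, as required.
\end{proof}

The class $e$ is given by a Poincar\'e--Hopf formula. Let $\xi$ be an equivariant vector field on $S(V)$ whose zeros are nondegenerate; for example, take the gradient of an invariant Morse function \cite{W}.

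\begin{prop}\label{pr:euler}
We have $e=-\sum_z\ind_z(\xi)\,\theta_z$, with one term for each orbit of zeros of $\xi$. Here $\theta_z=[G_p:G_z]\,\theta_p$ for any vertex $p$ of the smallest simplex containing $z$.
\end{prop}

\begin{proof}
The second statement is proved in the same way as the edge relation above. For the first, let $Z$ be the zero set of $\xi$. The map $\nu+\xi$ is homotopic to $\nu$, so $-e=\omega(-\nu,\nu+\xi)$. This class is defined by the map $(p,t)\mapsto(2t-1)p+t\xi(p)$, which vanishes exactly on $Z\times\{\frac12\}$. It therefore lifts to
\[ H^{V-1}(S(V),S(V)\smallsetminus Z)\cong\bigoplus_{Z/G}H^0_{G_z}(\pt)=\bigoplus_{Z/G}\Z. \]
The components are detected non-equivariantly, as local degrees. The derivative of our map at $(z,\frac12)$ is $(w,t)\mapsto\frac12D_z\xi(w)+2tz$. The derivative of the map defining $\omega(-z,\nu)$ is $(w,t)\mapsto\frac12w+2tz$. So the coefficient of $\theta_z$ in $-e$ is the sign of $\det D_z\xi$.
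\end{proof}

\begin{example}
If $G$ acts freely on $S(V)$, then $R=\Z[\theta]/(\theta^2)$ and $e=-\chi(S(V)/G)\,\theta$. For $G=C_2$ and $V=n\sigma$, where $\sigma$ is the sign representation, this gives $e=0$ for even $n$ and $e=-\theta$ for odd $n$. In particular $H^\star(\OC_3(2\sigma);\mZ)$ is generated over $\Lambda$ by $\omega_{13}$ and $\omega_{23}$, with $\omega_{13}^2=\omega_{23}^2=\omega_{13}\omega_{23}=0$. This agrees with the example worked out in \cite[Section 5.3]{DH1}.
\end{example}

\begin{example}
Let $G=\Sigma_3$ act on $V=\R^3$ as the rotation group of a triangular prism. Then $V^G=0$, but each Sylow subgroup fixes an axis. There are three non-free orbits on $S(V)$, with stabilizers of orders $3$, $2$ and $2$. Writing $x$, $y$, $z$ for their classes, Theorem~\ref{th:R} gives
\[ R=\Z[x,y,z]/(3x-2y,\ 2y-2z,\ xy,\ xz,\ yz). \]
The elements $x^2,y^2,z^2$ have orders $3,2,2$, and $\vint$ takes the values $2,3,3$ on $x,y,z$.

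Apply Theorem~\ref{th:free} with any $\iota$ satisfying $\vint\iota=1$. The coefficient of $x$ in $\iota$ is prime to $3$, so $2\iota^2=2x^2\neq 0$. The class $\gamma$ lies in the kernel of $\vint$ on $R_1$, which is $\{0,y-z\}$, so $2\gamma=0$. It follows that $\beta\neq 0$ for every choice of $\iota$.
\end{example}

\appendix
\section{The vanishing requirement}\label{se:vanishing}

Our proofs do not use the vanishing requirement of \cite{DH1}. It can be phrased as a property of multiplication by $a_V$ on $\M$, and Dugger and Hazel raise the question of how widely it holds. Here is the complete answer.

\begin{thm}\label{th:vanishing}
Let $G$ be finite and $V\neq 0$. Then
\[ H^{r(V-1)+1}(S(V);\mZ)\cong
\begin{cases}
\Z&\text{if $V$ is orientable, $\dim V=2$ and $r\in\{0,-1\}$,}\\
0&\text{otherwise.}
\end{cases} \]
So $V$ fails the vanishing requirement if and only if it is orientable of dimension two.
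\end{thm}

\begin{proof}
If $r\geq 1$ then (\ref{eq:duality}) identifies the group with $\tH_{-1}(\Th((r-1)T);\mZ)$. This is zero, since a $G$-space has no Bredon homology in negative degrees.

Let $r=-j\leq 0$. Then (\ref{eq:duality}) identifies the group with $\tH^1(\Th(jT);\mZ)$. Integer-graded cohomology with constant coefficients is the singular cohomology of the orbit space, so this is $\tH^1_{sing}(\Th(jT)/G;\Z)$. The first cohomology of a finite complex is free abelian. In our case its rank is the dimension of $\tH^1_{sing}(\Th(jT);\Q)^G$.

Put $n=\dim V$. By the Thom isomorphism, the reduced singular cohomology of $\Th(jT)$ lies in degrees $j(n-1)$ and $(j+1)(n-1)$. One of these equals $1$ only if $n=2$ and $j\in\{0,1\}$. In those two cases $\tH^1_{sing}(\Th(jT);\Q)$ is spanned by the fundamental class of the circle $S(V)$ and by the Thom class of $T$, respectively. In both, $G$ acts through the determinant of $V$.
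\end{proof}

Together with \cite[Theorem 4.17]{DH1}, this gives a second proof of the splitting of the module $H\mZ\wedge\OC_k(V)_+$ for finite $G$, except when $V$ is orientable of dimension two.

\end{document}
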